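\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IGr}{\mathsf{IGr}}
\newcommand{\LGr}{\mathsf{LGr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SP}{\mathsf{Sp}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\diam}{\mathsf{diam}}
\DeclareMathOperator{\inv}{\mathsf{inv}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
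\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rectangular Lefschetz collections on $\IGr(4,2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ we prove that the odd isotropic Grassmannian $\IGr(4,2n+1)$ has a full rectangular Lefschetz exceptional collection. On $\IGr(4,9)$ the collection is strong and is formed by equivariant vector bundles. This settles the case $n=4$ of Fonarev's conjecture on $\IGr(n,2n+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano variety with $\omega_X\simeq\CO(-r)$. By Serre duality, at most $r$ consecutive twists of a nonzero object of $D^b(X)$ can be semiorthogonal. So the most economical description of the derived category is a full \emph{rectangular Lefschetz} exceptional collection
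\[
D^b(X)=\langle\CA,\CA(1),\ldots,\CA(r-1)\rangle ,
\]
modelled on Beilinson's collection on the projective space. This asks for much more than a full exceptional collection: the Grassmannian $\Gr(2,4)$ already has none. Kuznetsov and Smirnov~\cite{KS} conjecture that its existence is governed by quantum cohomology.

Isotropic Grassmannians are a natural test. In a symplectic space they all have full exceptional collections, constructed by Kuznetsov and Polishchuk~\cite{KP} and proved to be full by Guseva and Novikov~\cite{GN}; see also~\cite{SvdK}. The odd isotropic Grassmannians $\IGr(k,2n+1)$, studied by Mihai~\cite{Mih}, are in general only quasi-homogeneous. Rectangular Lefschetz collections on them were found for $k=2$ by Kuznetsov and Pech~\cite{Kuz,Pech}, on $\IGr(3,7)$ by Fonarev~\cite{Fon}, and on $\IGr(3,9)$ by Cattani~\cite{Cat}. Fonarev~\cite{Fon} conjectured that $\IGr(n,2n+1)$ has such a collection for every $n$.

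Here we treat the whole series $k=4$, which contains the next case of that conjecture. Let $\CU$ be the tautological subbundle on $\IGr(4,2n+1)$. The index of this variety is $2n-2$.

\begin{theorem*}
For every $n\geq3$ there is an exceptional collection $\CA$ of length $2\binom n3$ such that
\[
D^b(\IGr(4,2n+1))=\langle\CA,\CA(1),\ldots,\CA(2n-3)\rangle .
\]
It consists of the bundles $\Sigma^\lambda\CU^*$ with $\lambda_1-\lambda_3\leq n-3$ and $\lambda_2-\lambda_4\leq n-3$, one from each class modulo twists, and of $\binom{n-1}2$ spinor objects. On $\IGr(4,9)$ one has
\[
\CA=\langle\,\CU,\ \CS_1,\ \CO,\ \Sigma^{(1,0,0,-1)}\CU^*,\ \CU^*,\ \CS_2,\ \Lambda^2\CU^*,\ \CS_3\,\rangle ,
\]
where the $\CS_i$ are equivariant vector bundles, and the resulting collection of $48$ bundles is strong.
\end{theorem*}

For $n=3$ the variety is $\LGr(3,6)$, which was treated by Samokhin~\cite{Sam}. For $n\geq5$ we do not claim that the spinor objects are vector bundles. We do not prove Fonarev's conjecture for $n\geq5$.

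The proof uses matrix factorizations in the gauged linear sigma model of the isotropic Grassmannian (see~\cite{OT,GSZ} for the even case), together with the theorem of Isik and Shipman~\cite{Isik,Ship}. Selecting factorizations by a window of weights is the method of Herbst--Hori--Page and Segal~\cite{HHP,Seg}. Our proof that a window has finite global dimension follows \v Spenko and Van den Bergh~\cite{SVdB}, with variants of the staircase complexes of~\cite{FonGr,DS}. The new ingredients are the choice of the window and the spinor objects. The latter supply the part of $\CA$ that Schur functors miss.

The base field $\kk$ is algebraically closed of characteristic zero. Section~2 fixes notation and recalls standard facts. Section~3 describes the model and the spinor objects. Section~4 proves semiorthogonality, fullness, and the additional statements on $\IGr(4,9)$.

\section{Preliminaries}

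\subsection{Schur functors}
Let $U$ be a $4$-dimensional vector space and $G=\GL(U)$. A \emph{weight} is a strictly decreasing sequence $a\in\ZZ^4$. We put $\Sigma_a=\Sigma^{a-\rho}U^*$, where $\rho=(3,2,1,0)$. We write $|a|=\sum a_i$, write $a+t$ for $a+(t,t,t,t)$, and compare weights componentwise. Put
\[
\alpha(a)=a_1-a_3,\qquad\beta(a)=a_2-a_4,\qquad\diam(a)=a_1-a_4 .
\]
Thus $\alpha(a)\leq m$ (resp.\ $\beta(a)\leq m$) means that three entries lie within $m$ of the largest (resp.\ smallest) one. Passing to the dual representation exchanges $\alpha$ and $\beta$.

For $b\in\ZZ^4$ let $b^+$ be its decreasing rearrangement and $\inv(b)$ the number of pairs $i<j$ with $b_i<b_j$. If $b$ has two equal entries, anything indexed by $b^+$ is zero.

Every summand of $\Sigma_a\otimes M$ is $\Sigma_{a+\delta}$ for a torus character $\delta$ of $M$. The characters of $\Lambda^i\Lambda^2U^*$ are the degree sequences of simple graphs on $\{1,2,3,4\}$ with $i$ edges. Two entries of such a sequence differ by at most $2$.

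\subsection{Borel--Bott--Weil theorem}
Our reference is~\cite{Wey}. The line bundle $L(b)$ with character $b-\rho$ on the variety of complete flags in $U$ has cohomology $\Sigma_{b^+}[-\inv(b)]$. If $b_1>b_2$ and $b_3>b_4$, the same holds for the bundle
\[
\mathcal E(b)=\Sigma^{(b_1-3,\,b_2-2)}K^*\otimes\Sigma^{(b_3-1,\,b_4)}(U/K)^*
\]
on the Grassmannian $\Gr(2,U)$ of planes $K\subset U$. Equivalently, for a fixed $K$ and $\fn=\Hom(U/K,K)$, Kostant's theorem gives
\begin{equation}\label{eq:kostant}
H_\bullet(\fn,\Sigma_a)=\bigoplus_{b^+=a}\mathcal E(b).
\end{equation}

Let $V$ be a vector space of dimension $2n+1$, $n\geq3$. We say that $a$ \emph{wraps onto} $b$ if the bundle on $\Gr(4,V)$ associated with $\Sigma_a^*\otimes\Sigma_b$ has higher cohomology.

\begin{lemma}\label{lm:wrap}
If $a$ wraps onto $b$, then for some $h\in\{1,2,3,4\}$ one has $a_h\geq b_4+2n+1$ and
\[
\begin{array}{llll}
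\alpha(a)+\beta(b)\geq2n+1&\text{if }h=1,\qquad&\beta(a)+\beta(b)\geq2n+1&\text{if }h=2,\\
\beta(a)+\alpha(b)\geq2n+1&\text{if }h=3,&a\geq b+2n+1&\text{if }h=4.
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\Sigma^\nu\CU^*$ be a summand with higher cohomology. By Borel--Bott--Weil there is $h\geq1$ with $\nu_{4-h}\geq-h$ (no condition if $h=4$) and $\nu_{5-h}\leq3-2n-h$. Put $\lambda=a-\rho$ and $\mu=b-\rho$. Weyl's inequalities read $\nu_{4-h}\leq\mu_i-\lambda_{h+i}$ for $i\leq4-h$ and $\nu_{5-h}\geq\mu_{4-h+i}-\lambda_i$ for $i\leq h$. Hence
\[
b_i\geq a_{h+i}\quad(i\leq4-h),\qquad b_{4-h+i}\leq a_i-2n-1\quad(i\leq h),
\]
and all the claims follow.
\end{proof}

\subsection{Matrix factorizations}
Consider a smooth variety with a group action, a compatible grading on functions, and an invariant function $W$ of degree $2$. A \emph{factorization} is a graded equivariant coherent sheaf with an endomorphism $d$ of degree $1$ such that $d^2=W$. See~\cite{Hir} for derived categories of factorizations and the usual functors between them. We use two facts.

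\emph{Localization}~\cite[\S2.4]{Hir}. Restriction to an invariant open subset is a Verdier localization. Its kernel is the thick subcategory generated by the factorizations supported on the complement.

\emph{Kn\"orrer periodicity}~\cite{Kno,Hir}. Let $M$ be a representation of a reductive group acting on $Y$. Tensoring with the Koszul factorization that resolves $M\subset M\times M^*$ is an equivalence from factorizations of $0$ on $Y$ to factorizations of the pairing on $Y\times M\times M^*$.

\subsection{Exceptional collections}
We allow infinite, totally ordered exceptional collections. An object $F$ of the thick subcategory generated by such a collection has a unique finite filtration with factors $B_E\otimes E$. Here $B_E$ is a graded vector space, and later objects occur as subobjects. The objects $E$ with $B_E\neq0$ are the \emph{terms} of $F$. If a homological functor is nonzero on exactly one term of $F$, then it is nonzero on $F$.

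\section{Odd isotropic Grassmannians}

\subsection{The linear model}
Let $\omega\in\Lambda^2V^*$ have rank $2n$, and let $X=\IGr(4,V)$. The embedding $\iota\colon X\to\Gr(4,V)$ is the zero locus of a regular section of $\Lambda^2\CU^*$. So it has codimension $6$, and $\omega_X\simeq\CO(-r)$ with $r=2n-2$. Put
\[
R=\Hom(U,V)\times\Lambda^2U,\qquad W(\phi,p)=\langle p,\phi^*\omega\rangle,\qquad A=\kk[R].
\]
The coordinates $\phi$ have degree $0$, and the coordinates $p$ have degree $2$. Let $\CC$ be the derived category of $G$-equivariant factorizations of $W$. Write $\RHom$ for morphisms in $\CC$, and put $F(t)=F\otimes(\det U^*)^t$.

A weight $a$ is a \emph{generator} of $F$ in degree $i$ if $\Sigma_a\subset H^i(F\otimes^{\mathbb L}_A\kk)$. Every $F$ has a minimal model, which is the free $A$-module on this cohomology. For a set of weights $\Omega$, let $\CC_\Omega$ be the triangulated subcategory of objects whose generators all lie in $\Omega$.

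The quotient by $G$ of the locus where $\phi$ is injective is the total space of $\Lambda^2\CU$ over $\Gr(4,V)$. By~\cite{Isik,Ship}, the category of factorizations on it is equivalent to $D^b(X)$. This gives a functor $F\mapsto F|_X$. We normalize it so that, for a free $F$, the object $\iota_*(F|_X)$ is the complex of bundles associated with $(F/pF)(-3)[6]$. Write $\RHom_X(F,F')$ for $\RHom(F|_X,F'|_X)$. Call the pair $(F,F')$ \emph{faithful} if $\RHom(F,F')\to\RHom_X(F,F')$ is an isomorphism.

The \emph{Schur objects} are $P_a=(A/pA)\otimes\Sigma_a$, with $d=0$. The minimal model of $P_a$ is the Koszul factorization, which has $\Sigma_a\otimes\Lambda^i\Lambda^2U^*$ in degree $i$. Hence $P_a|_X\simeq\Sigma^{a-\rho}\CU^*$, and for a free $F$
\begin{equation}\label{eq:homP}
\begin{aligned}
\RHom(F,P_a)&=\bigl((F/pF)^\vee\otimes\Sigma_a\bigr)^G,\\
\RHom(P_a,F)&=\bigl(\Sigma_{a+3}^*\otimes F/pF\bigr)^G[6].
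\end{aligned}
\end{equation}
The same formulas compute $\RHom_X$ if invariants, which are global sections on $\Gr(4,V)$, are replaced by derived global sections. Thus $(F,P_a)$ is faithful if no generator of $F$ wraps onto $a$, and $(P_a,F)$ is faithful if $a+3$ wraps onto no generator of $F$.

\subsection{Spinor objects}
Choose a splitting $V=\ker\omega\oplus L\oplus L'$ with $L,L'$ isotropic of dimension $n$. Let $K$ be a $2$-dimensional space, and consider the same potential on $\Hom(K,V)\times\Lambda^2K$. Now $p$ is a single coordinate. We first work on the open set $p\neq0$, and denote $\GL(K)$-equivariant morphisms there by $\RHom^\circ$.

Let $C$ be the Koszul factorization resolving the subspace $\phi(K)\subset\ker\omega\oplus L$. It has $\Lambda^i(L'^*\otimes K)$ in degree $-i$. By Kn\"orrer periodicity, $C\otimes-$ identifies our factorizations with $\SL(K)$-equivariant graded complexes over $\Sym K=\kk[\Hom(K,\ker\omega)]$. Let $\fm\subset\Sym K$ be the irrelevant ideal, and let
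\[
\Delta_j=\bigl[\,S^jK^*\otimes\Sym K\longrightarrow S^{j-1}K^*\otimes\det K^*\otimes\Sym K\,\bigr]\qquad(j\geq0)
\]
be the dual of the minimal resolution of $\fm^j$. As a representation of $\SL(K)$, the space of generators of $C\otimes\Delta_j$ contains $S^{n+j}K$ once, and all its other summands are smaller.

We index representations of $\GL(K)$ as in $\mathcal E(b)$, so that $(x,y)$ stands for $\Sigma^{(x-3,y-2)}K^*$. Given integers $x,y$ with $s=x-y\geq n+1$, put $j=s-n-1$. Twist $C\otimes\Delta_j$ by a power of $\det K$ and shift it so that the top summand becomes $(x,y)$ and lies in degree $0$. Every generator $(x',y')$ of degree $e$ then has $x'+y'=x+y+e$. Multiply each generator by the power of $p$ that moves it to degree $0$ or $-1$. For degree reasons the $\kk[\phi,p]$-span of the new generators is stable under $d$. It is a factorization $N(x,y)$ on the whole of $\Hom(K,V)\times\Lambda^2K$. Its generators satisfy
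\begin{equation}\label{eq:gensN}
x'+y'\in\{x+y,\ x+y-1\},\qquad y\leq y'<x'\leq x,\qquad y'\leq y+\tfrac{s-1}2 .
\end{equation}
The generator $(x,y)$ occurs once, and it is the only one with $x'=x$.

\begin{lemma}\label{lm:N}
The objects $N(x,y)$ generate the category of factorizations on $p\neq0$, and they are exceptional there. If $M$ is a representation of $\GL(K)$ that restricts to $S^qK$ on $\SL(K)$, and $s>\tilde s+q$, then $\RHom^\circ(N(x,y),N(\tilde x,\tilde y)\otimes M)=0$.
\end{lemma}

\begin{proof}
By induction on $j$ the $\Delta_j$ generate all free modules. Up to grading, the space in question is
\[
\RHom_{\Sym K}(\fm^{\tilde\jmath}\otimes M^*,\fm^j)^{\SL(K)} .
\]
Now use $\fm^j=\bigoplus_{i\geq j}S^iK$ and the resolution of $\fm^{\tilde\jmath}$.
\end{proof}

Let $Z=\{(K,\phi,p)\in\Gr(2,U)\times R: p\in\Lambda^2K\}$, with its projection $\pi\colon Z\to R$. Over $p\neq0$ the map $\pi$ is an isomorphism onto the smooth divisor $D=\{p\wedge p=0\}$.

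\begin{definition}
For integers with $s=x-y\geq n+1$ and $g=z-w\geq1$, the \emph{spinor object} is
\[
H(x,y,z,w)=R\pi_*\bigl(N(x,y)\otimes\Sigma^{(z-1,w)}(U/K)^*\bigr)\in\CC .
\]
\end{definition}

The subvariety $Z$ is cut out by a section of $\Lambda^2U/\Lambda^2K$. Its Koszul resolution shows that every generator of $H(x,y,z,w)$ is of the form
\begin{equation}\label{eq:gensH}
b^+\ \text{ in degree }\ e+i+\inv(b),\qquad b=(x',y',z,w)+\delta .
\end{equation}
Here $(x',y')$ is a generator of $N(x,y)$ of degree $e$, the sequence $\delta$ comes from a graph with $i$ edges that does not contain the edge $12$, and $b_1>b_2$, $b_3>b_4$. A representation that arises exactly once in this way is indeed a generator.

\begin{lemma}\label{lm:weights}
Suppose that $g\leq n-1$, $y\geq z-n+1$, and $y'\leq w+n$ for all generators of $N(x,y)$. Then the generators of $H(x,y,z,w)$ satisfy $\beta\leq n+1$. If moreover $x\leq w+n$, they satisfy $\alpha\leq n+1$.
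\end{lemma}

\begin{proof}
Since the edge $12$ is absent, $\delta_i-\delta_j\leq1$ for $i\leq2<j$. It follows that $b_i-b_j\leq n+1$ whenever $i\neq1$. If $x\leq w+n$, then also $b_1-b_3\leq n+1$ and $b_1-b_4\leq n+1$.
\end{proof}

Multiplication by $p$ on $N(x,y)$ gives an exact triangle
\begin{equation}\label{eq:chain}
H(x+1,y+1,z,w)[-2]\to H(x,y,z,w)\to Q,
\end{equation}
where $Q$ is an iterated extension of shifts of the objects $P_{(x',y',z,w)^+}$, one for each generator of $N(x,y)$. We call the objects $P_{(x'-l,y'-l,z,w)^+}$, $l\geq1$, the \emph{tail} of $H=H(x,y,z,w)$. The generators of all spinor objects lie in a fixed range of degrees. So for given $F$ and $i$, and for $l\gg0$, there are no morphisms $H(x-l,y-l,z,w)[2l]\to F[i]$, either in $\CC$ or on $X$. Thus in any bounded range of degrees $\RHom(H,F)$ and $\RHom_X(H,F)$ are computed from a finite extension of the objects of the tail. In particular, $(H,F)$ is faithful if $(P,F)$ is faithful for all $P$ in the tail.

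\subsection{Morphisms and generation}
Define the \emph{level} by
\[
\ell(P_a)=|a|,\qquad\ell(H(x,y,z,w))=x+y+z+w-\tfrac32 .
\]
A generator $\chi$ of a Schur or spinor object $E$ satisfies
\begin{equation}\label{eq:level}
\ell(E)\leq|\chi|\leq\ell(E)+12 .
\end{equation}
Equality holds only for $E=P_a$, with $\chi=a$ and $\chi=a+3$ respectively.

\begin{lemma}\label{lm:directed}
Schur and spinor objects are exceptional in $\CC$. If $E\neq\tilde E$ are two of them and $\RHom(E,\tilde E)\neq0$, then one of the following holds.
\begin{enumerate}
\item They have generators with $\chi+3\leq\tilde\chi$, and $\ell(E)<\ell(\tilde E)$.
\item Both are spinor objects, $z\leq\tilde z$, $w\leq\tilde w$, and $s\leq\tilde s+(\tilde z-z)+(\tilde w-w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\RHom(E,\tilde E)$ is an extension of two parts. The \emph{local part} is the cohomology with supports in $p=0$. The \emph{open part} consists of morphisms on $p\neq0$.

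For minimal models the local part is $(E^\vee\otimes\tilde E\otimes H^6_{p=0}(A))^G[-6]$. The representation $H^6_{p=0}(A)$ is $(\det U)^3$ times a polynomial representation in $U$. So the local part vanishes unless $\chi+3\leq\tilde\chi$ for some generators. By~\eqref{eq:level} this forces $\ell(E)<\ell(\tilde E)$, except when $E=\tilde E=P_a$. In that case the local part is one-dimensional.

The open part vanishes unless both objects are spinor objects. These are pushed forward from $D$, which is a homogeneous fibration over $\Gr(2,U)$ with normal bundle $\Lambda^2(U/K)$. Pass to the fibre over $K$ and use the standard complex of $\fn$. The open part is then filtered by shifts of the spaces
\begin{equation}\label{eq:open}
\RHom^\circ(N,\tilde N\otimes M)\otimes\Hom_{\GL(U/K)}\bigl(\Sigma^{(z-1,w)}(U/K)^*,\ \Sigma^{(\tilde z-1,\tilde w)}(U/K)^*\otimes M'\bigr),
\end{equation}
where $M\otimes M'$ runs over the irreducible summands of
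\[
\Lambda^\bullet(K^*\otimes U/K)\otimes\Sym(V^*\otimes U/K)\otimes\bigl(\kk\oplus\Lambda^2(U/K)\bigr).
\]
Here $M'$ is polynomial in $U/K$, and its degree is at least the highest $\SL(K)$-weight of $M$. Lemma~\ref{lm:N} now gives (2), and shows that the open part is $\kk$ when $E=\tilde E$.
\end{proof}

Let $\fS$ be the family of all Schur objects and all spinor objects with $y=z-n+1$. Let $\fS'$ be the family of all Schur objects and all spinor objects with $y=w+1$. In $\fS'$, call $a_4$ the \emph{bottom} of $P_a$, and $w$ the bottom of $H(x,w+1,z,w)$. The generators of an object with bottom $m$ satisfy $m\leq\chi_4\leq m+3$.

\begin{corollary}\label{cor:order}
The family $\fS$ is an exceptional collection when ordered by level, with spinor objects of equal level ordered by $z+w$. The family $\fS'$ is an exceptional collection when ordered first by bottom and then in the same way.
\end{corollary}

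\begin{proof}
For a spinor object, $\ell=s+2y+z+w-\frac32$. So in case (2) of Lemma~\ref{lm:directed} the level does not decrease, and it increases if $(z,w)=(\tilde z,\tilde w)$. The bottom does not decrease in either case.
\end{proof}

We break the remaining ties in any way that is invariant under twists.

\begin{lemma}\label{lm:generation}
If all generators of $F\in\CC$ satisfy $\beta\leq n+1$, then $F\in\langle\fS\rangle=\langle\fS'\rangle$.
\end{lemma}

\begin{proof}
Suppose that $F$ is nonzero on the open set where $p$ is nondegenerate. Factorizations there are $\SP(U)$-equivariant graded factorizations on $\Hom(U,V)$. By Kn\"orrer periodicity, the cohomology of the fibre of $F$ at $\phi=0$ is $\Lambda^\bullet(L'^*\otimes U)\otimes M$ with $M\neq0$. So it has a highest weight $(\gamma_1,\gamma_2)$ with $\gamma_2\geq n$. On the other hand, the interlacing rule for $\mathfrak{so}_5\subset\mathfrak{so}_6$ shows that the $\SP(U)$-summands of $\Sigma^\lambda U^*$ satisfy $\gamma_2\leq\lambda_2-\lambda_4$. For the generators of $F$ this is at most $n-1$, a contradiction.

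By localization, the restriction of $F$ to $p\neq0$ lies in the thick subcategory generated by factorizations on $D$. Restrict a locally free factorization on $D$ to the fibre over $K$. Filter it by the submodules generated by the sections of weight at least $m$ for the centre of $\GL(U/K)$. The factors are pulled back from $\Hom(K,V)\times(\Lambda^2K\setminus0)$, and $\fn$ acts on them trivially. By Lemma~\ref{lm:N} they are generated by spinor objects. Factorizations supported on $p=0$ are generated by Schur objects. So localization shows that $F$ is generated by Schur and spinor objects. Finally,~\eqref{eq:chain} allows us to change $y$ at will.
\end{proof}

\section{Derived category of $\IGr(4,2n+1)$}

\subsection{Vanishing lemmas}

\begin{definition}
The \emph{members} are the following objects of $\fS$, with the induced order:
\begin{align*}
&P_a&&\text{with }\ \alpha(a)\leq n-1,\ \ \beta(a)\leq n-1;\\
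&H(x,z-n+1,z,w)&&\text{with }\ w<z,\ \ z+2\leq x\leq w+n .
\end{align*}
Let $\CW\subset\CC$ be the subcategory that they generate.
\end{definition}

Up to twists there are $\sum_{i=1}^{n-2}i^2$ Schur members and $\binom{n-1}2$ spinor members, which makes $2\binom n3$ in total. A spinor member has $g\leq n-2$ and $s\leq2n-2$, so $y'\leq z-1$ by~\eqref{eq:gensN}. By Lemma~\ref{lm:weights}, and directly for Schur members,
\begin{equation}\label{eq:window}
\text{all generators of members satisfy }\ \alpha\leq n+1\ \text{ and }\ \beta\leq n+1 .
\end{equation}

\begin{proposition}\label{prop:vanishing}
Let $E$ and $\tilde E$ be members.
\begin{enumerate}
\item If $E\leq\tilde E$, then $(E,\tilde E)$ is faithful.
\item If $\tilde E<E<\tilde E(r)$, then $\RHom_X(E,\tilde E)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that one of the two is a Schur object, and that $E<\tilde E(r)$. We apply the criterion that follows~\eqref{eq:homP}. Since $(n-1)+(n+1)<2n+1$, the cases $h\leq3$ of Lemma~\ref{lm:wrap} are excluded by~\eqref{eq:window}. If $h=4$, then~\eqref{eq:level} gives
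\[
\ell(E)\geq\ell(\tilde E)+4(2n+1)-12=\ell(\tilde E(r)),
\]
with equality only for $E=\tilde E(r)$. This is excluded too. So the pair is faithful, and both claims follow from Corollary~\ref{cor:order}.

Now let $E=H(x,y,z,w)$ and $\tilde E=H(\tilde x,\tilde y,\tilde z,\tilde w)$. We claim that
\begin{equation}\label{eq:half}
(E,\tilde E)\text{ is faithful whenever }z\leq\tilde z+n-1 .
\end{equation}
Let $\tilde E^+[-2]\to\tilde E\to Q$ be the triangle~\eqref{eq:chain}. We treat its outer terms separately.

Let $P_b$ occur in $Q$. The numbers $\tilde y',\tilde z,\tilde w$ lie in $[\tilde z-n+1,\tilde z]$, so $\beta(b)\leq n-1$ and $b_4\geq\tilde z-n+1$. If a generator $\chi$ of $E$ wraps onto $b$, then $h\geq3$ by~\eqref{eq:window}. Hence $\chi_3\geq\tilde z+n+2\geq z+3$. But the two entries $y'+\delta_2$ and $w+\delta_4$ of $\chi$ are at most $z+2$. So $(E,Q)$ is faithful.

A generator $\chi$ of $\tilde E^+$ has $\chi_4\geq\tilde z-n+2$, and $\beta(\chi)\leq n+1$ by Lemma~\ref{lm:weights}. Let $a=(x'-l,y'-l,z,w)^+$ come from the tail of $E$, and suppose that $a+3$ wraps onto $\chi$. Then $a_h\geq\tilde z+n>z$. This forces $h=1$ and $a_1=x'-l\leq w+n-1$. Since $a_3\geq w$, we get $\alpha(a)\leq n-1$, which contradicts Lemma~\ref{lm:wrap}. So $(E,\tilde E^+)$ is faithful, and~\eqref{eq:half} is proved.

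The level of a spinor member is $4z+(x-z-g)$ plus a constant, and $4-n\leq x-z-g\leq n-2$. So $E\leq\tilde E$ implies $z\leq\tilde z+n-1$, which gives (1). For (2), since $r=2(n-1)$, statement~\eqref{eq:half} applies to $(E,\tilde E)$ or to $(\tilde E(r),E)$. For both pairs $\RHom$ vanishes in $\CC$, and on $X$ the two spaces are Serre dual.
\end{proof}

Twisting by $\CO(1)$ raises the level by $4$. Let $\CA$ consist of the restrictions to $X$ of the members with level in $[5,9)$.

\begin{corollary}\label{cor:lefschetz}
The collection $\langle\CA,\CA(1),\ldots,\CA(r-1)\rangle$ is exceptional in $D^b(X)$.
\end{corollary}

\subsection{Fullness}
The main point is that $\CW\to\CC$ has a right adjoint. We construct it in two stages, passing through the window
\[
\Omega=\{a:\ \beta(a)\leq n+1,\ \diam(a)\leq2n+2\}.
\]
By~\eqref{eq:window} we have $\CW\subset\CC_\Omega$. The set $\Omega$ is finite modulo twists. Let $\Gamma_\Omega$ be the algebra of $\SL(U)$-equivariant endomorphisms of $\bigoplus A\otimes\Sigma_a$, where the sum is over $\Omega$ modulo twists. This algebra is noetherian, and it is graded by polynomial degree with a semisimple part of degree zero.

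Let $\varepsilon$ be the exact functor that takes the isotypic components belonging to $\Omega$. It sends equivariant $A$-modules to $\Gamma_\Omega$-modules, and it identifies free modules with generators in $\Omega$ with projective modules.

\begin{lemma}\label{lm:gldim}
The algebra $\Gamma_\Omega$ has finite global dimension.
\end{lemma}

\begin{proof}
Duality replaces the algebra by its opposite. So in this proof we replace $\Omega$ by $\{\alpha\leq n+1,\ \diam\leq2n+2\}$. Every finitely generated $\Gamma_\Omega$-module is $\varepsilon$ of an $A$-module, and the latter has a finite free resolution. It therefore suffices to show that each $\varepsilon(A\otimes\Sigma_a)$ has finite projective dimension.

Choose a basis of $U$. It gives groups of $2n+1$ coordinates $\phi_i$ with character $-e_i$, and coordinates $p_{ij}$ with character $e_i+e_j$. Let $R'\subset R$ be a coordinate subspace stable under the Borel subgroup $B$. Push $L(a)$ forward from $G\times_BR'$ to $R$. The result is a complex of free modules with generators $b^+$, where $b-a$ runs over the sums of characters of distinct coordinates that vanish on $R'$. Its cohomology consists of representations $\Sigma_{c^+}$, where $c-a$ is a sum of characters of the other coordinates, with repetitions. Suppose that this cohomology avoids $\Omega$. Then finiteness of the projective dimension for $a$ follows from the same property for all $b^+$ with $b\neq a$. We use three such complexes. Below, $0\leq i,j\leq2n+1$, and all $\epsilon$'s are $0$ or $1$.

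\emph{Step 1.} Let $\diam(a)\geq2n+3$, and take $R'=\{\phi_1=p_{24}=p_{34}=0\}$. Then $c_1-c_4\geq\diam(a)$, so the cohomology avoids $\Omega$. We have
\[
b=(a_1-i,\ a_2+\epsilon,\ a_3+\epsilon',\ a_4+\epsilon+\epsilon'),
\]
and $\diam(b^+)<\diam(a)$ if $b\neq a$. So we may assume that $\diam(a)\leq2n+2$ and $\alpha(a)\geq n+2$.

We now use induction on the pair $(m_1(a),a_1-a_2)$, ordered lexicographically, where
\begin{gather*}
m_1(b)=b_1+b_2-b_3-b_4,\qquad m_2(b)=b_1-b_2+b_3-b_4,\\
m_3(b)=b_1-b_2-b_3+b_4 .
\end{gather*}
Note that $m_1(b^+)=\max_l|m_l(b)|$. Writing $m_l=m_l(a)$, we have $m_1>m_2>|m_3|$ and $m_1+m_3=2\alpha(a)\geq2n+4$.

\emph{Step 2.} Let $a_1-a_2\geq2$, and take $R'=\{\phi_1=p_{23}=p_{24}=p_{34}=0\}$. Then $c_1-c_3$ and $c_1-c_4$ are at least $\alpha(a)$, so the cohomology avoids $\Omega$. We have
\begin{equation}\label{eq:stair}
b=(a_1-i,\ a_2+\epsilon_{23}+\epsilon_{24},\ a_3+\epsilon_{23}+\epsilon_{34},\ a_4+\epsilon_{24}+\epsilon_{34}).
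\end{equation}
Hence $\diam(b^+)\leq2n+2$, and the three numbers $m_l(b)$ are
\[
m_1-i-2\epsilon_{34},\qquad m_2-i-2\epsilon_{24},\qquad m_3-i-2\epsilon_{23}.
\]
They all exceed $-m_1$. So $m_1(b^+)<m_1$ unless $i=\epsilon_{34}=0$. In that case the two largest entries are $b_1$ and $b_2$, and $|b_1-b_2|<a_1-a_2$ if $b\neq a$.

\emph{Step 3.} Let $a_1-a_2=1$, and take $R'=\{\phi_1=\phi_2=p_{34}=0\}$. The cohomology can be computed on $\Gr(2,U)$, from the bundle
\[
\mathcal E(a)\otimes\Sym(\Lambda^2K^*)\otimes\bigoplus_\kappa\Sigma^\kappa K^*\otimes\Sigma^\kappa(U/K)^*\otimes\Sym(V^*\otimes U/K).
\]
Since $(a_1,a_2)$ is a character of $\GL(K)$, each factor $\mathcal E(c)$ has $c_1\geq a_1+\kappa_1$ and $c_4<c_3\leq a_3+\kappa_1$. So the cohomology avoids $\Omega$. We have $b=(a_1-i,\ a_2-j,\ a_3+\epsilon,\ a_4+\epsilon)$. Hence $\diam(b^+)\leq2n+2$, and the numbers $m_l(b)$ are
\[
m_1-i-j-2\epsilon,\qquad m_2-i+j,\qquad m_3-i+j .
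\]
Here $m_2+m_3=2$ and $m_3\leq0$, so $m_1\geq2n+4$ and $m_1-m_2\geq2n+2$. Therefore $m_1(b^+)<m_1$ if $b\neq a$.
\end{proof}

\begin{corollary}\label{cor:adjoint}
The embedding $\CC_\Omega\to\CC$ has a right adjoint.
\end{corollary}

\begin{proof}
Given a factorization $F$, choose a free module $M$ with generators in $\Omega$ and a map $M\to F$ that becomes surjective after applying $\varepsilon$. It extends to a morphism from the contractible factorization $M\oplus dM$. Replace $F$ by the kernel and repeat. By Lemma~\ref{lm:gldim} we reach a kernel $F_m$ with $\varepsilon F_m$ projective. So there is a free module $M_m$ with generators in $\Omega$ and a map $M_m\to F_m$ that $\varepsilon$ makes an isomorphism. The differential lifts uniquely to $M_m$.

The totalization of this resolution is an object $F'\in\CC_\Omega$ with a map to $F$. For a minimal model $E\in\CC_\Omega$, the functor $\Hom_A(E,-)^G$ factors through $\varepsilon$. Hence $\RHom(E,F')\simeq\RHom(E,F)$.
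\end{proof}

\begin{lemma}\label{lm:terms}
Every $F\in\CC_\Omega$ lies in $\langle\fS\rangle$. Its Schur terms satisfy $\beta(a)\leq n-1$, and its spinor terms satisfy $g\leq n-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:generation} we may first consider the terms of $F$ with respect to $\fS'$.

Fix $K$ and $0\neq p_0\in\Lambda^2K$. The derived fibre of a factorization at $(0,p_0)$ is a $\ZZ/2$-graded complex of $\fn$-modules. Let $\Phi$ be its $\fn$-homology. This is a homological functor to representations of $\SL(K)\times\GL(U/K)$, and it kills Schur objects. Write $[b_1-b_2;b_3,b_4]$ for the restriction of $\mathcal E(b)$ to this group. By~\eqref{eq:kostant}, each summand of $\Phi(F)$ is
\begin{equation}\label{eq:Phi}
[\chi_i-\chi_j;\chi_k,\chi_l],\qquad\chi\text{ a generator of }F,\quad\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}
For a spinor object, $\Phi$ is the abutment of a spectral sequence that starts from
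\[
(\text{generators of }N(x,y))\otimes\Sigma^{(z-1,w)}(U/K)^*\otimes\Lambda^\bullet\fn\otimes\bigl(\kk\oplus\Lambda^2(U/K)^*\bigr).
\]
The summands of this product are indexed by the sequences $b$ of~\eqref{eq:gensH}.

\emph{Step 1: spinor terms have $s\leq2n$.} Take a spinor term with the largest $s$, and among those one with the smallest $z+w$. The representation $[s+2;z+1,w+1]$ arises once from this term and from no other term. So it occurs in $\Phi(F)$, and~\eqref{eq:Phi} gives $s+2\leq2n+2$.

Call a term \emph{good} if it is a Schur object with $\beta\leq n-1$ or a spinor object with $g\leq n-1$. By Step~1, \eqref{eq:gensN} and Lemma~\ref{lm:weights}, the generators of good terms satisfy $\beta\leq n+1$. Assume that all terms with bottom less than $m$ are good, and let $F'\to F$ be the part of the filtration formed by the other terms. The generators of $F'$ satisfy $\beta(\chi)\leq n+1$ and $\chi_4\geq m$. We show that the terms with bottom $m$ are good.

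\emph{Step 2: spinor terms with bottom $m$.} Take one with the largest $z$, and among those the one with the largest $s$. If $\delta_4=0$, then $\delta_3\leq2$, with equality only for $\delta=(1,1,2,0)$. So $[s;z+2,m]$ arises once from this term and from no other term of $F'$. It therefore has the form~\eqref{eq:Phi} for a generator $\chi$ of $F'$. Necessarily $\chi_4=m$. Since $\chi_2-\chi_3\leq n<s$, we have $i=1$. Hence $z+2\leq\chi_2\leq m+n+1$, that is, $g\leq n-1$.

\emph{Step 3: Schur terms with bottom $m$.} If some are not good, take such a term $P_a$ with $|a|$ largest. It has the generator $\chi=a+(2,2,2,0)$, with $\beta(\chi)\geq n+2$ and $\chi_4=m$. This is not a generator of a good term, nor of a term with a larger bottom. If it is a generator of $P_{a'}$ with $a'_4=m$, then $a'\geq a$, so $a'=a$ by maximality. Thus $\chi$ is a generator of $F'$, a contradiction.

So all terms are good. It remains to pass from $\fS'$ to $\fS$, that is, to lower $y$ from $w+1$ to $z-n+1$ using~\eqref{eq:chain}. This involves only objects $P_{(x',y',z,w)^+}$ with $z-n+1\leq y'\leq w+n-1$, and they have $\beta\leq n-1$.
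\end{proof}

\begin{proposition}\label{prop:adjoint}
The embedding $\CW\to\CC$ has a right adjoint.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:adjoint} it suffices to show that every $F\in\CC_\Omega$ lies in the triangulated subcategory $\langle\CW^\perp,\CW\rangle$. Call a weight \emph{bad} if $\alpha\geq n+2$. To each object $E$ allowed by Lemma~\ref{lm:terms} attach its \emph{leading generator}:
\[
\chi(P_a)=a+(3,1,1,1),\qquad\chi(H(x,y,z,w))=(x+2,\ z+1,\ w+1,\ y).
\]
Among the generators of $E$ with the largest first entry, it is the only one with the smallest sum, and it occurs once. It is bad exactly when $E$ is not a member. It has $\beta\leq n-1$ for a Schur object and $\beta=n$ for a spinor object, so it determines $E$.

Suppose that $F\notin\CW$. Among the leading generators of its terms that are not members, choose $\chi$ with $\chi_1$ largest and then $|\chi|$ smallest. Members have no bad generators. So $\chi$ is a generator of exactly one term, and hence of $F$. Moreover $\beta(\chi)\leq n$, and every bad generator $\chi'$ of $F$ satisfies
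\begin{equation}\label{eq:extreme}
\chi'_1<\chi_1,\qquad\text{or}\qquad\chi'_1=\chi_1\ \text{ and }\ |\chi'|\geq|\chi| .
\end{equation}

The potential vanishes on $R'=\{\phi_1=p_{23}=p_{24}=p_{34}=0\}$. So the pushforward of $L(\chi)$ from $G\times_BR'$ is an object $Y\in\CC$. As in Lemma~\ref{lm:gldim}, its sections consist of representations $\Sigma_{c^+}$ with $c^+$ bad. Hence $Y\in\CW^\perp$. Apart from one copy of $\Sigma_\chi$, these representations have $c_1^+>\chi_1$, or $c^+_1=\chi_1$ and $|c|<|\chi|$. By~\eqref{eq:extreme}, $\RHom(F,Y)$ is dual to the multiplicity space of the generator $\chi$ in $F$. The coevaluation $F\to\RHom(F,Y)^*\otimes Y$ is an isomorphism on this multiplicity space. Let $F'$ be its cone.

The other generators of $Y$ are the weights $b^+$ with $b\neq\chi$ given by~\eqref{eq:stair} for $a=\chi$. Since $\beta(\chi)\leq n$, the entries $b_2,b_3,b_4$ differ by at most $n+1$. Since $\chi$ is bad, $b_1\geq\chi_3-n+1$, so $b_3,b_4\leq b_1+n+1$. Therefore $\beta(b^+)\leq n+1$. If $b_1$ is not the largest entry, then $\alpha(b^+)\leq n+1$ as well. If it is the largest, then $\diam(b^+)\leq\diam(\chi)$ and $4b_1-|b|<4\chi_1-|\chi|$.

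Thus $F'\in\CC_\Omega$. Its set of bad generators is obtained from that of $F$ by removing $\chi$, possibly removing others, and adding weights with smaller values of the positive integer $4\chi_1-|\chi|$. So the procedure stops after finitely many steps, and it stops at an object of $\CW$.
\end{proof}

\begin{lemma}\label{lm:simple}
For every member $E$ there is $T_E\in\CW$ such that $\RHom(E,T_E)=\kk$ and $\RHom(E',T_E)=0$ for all other members $E'$.
\end{lemma}

\begin{proof}
The category $\CW$ consists of the perfect modules over the directed dg category of members. We must show that the simple modules are perfect. Put $O_a=(A/\phi A)\otimes\Sigma_{a+3}\in\CC$. By Proposition~\ref{prop:adjoint}, the module $\RHom(-,O_a)$ is perfect. By~\eqref{eq:homP}, $\RHom(P_b,O_a)$ is one-dimensional for $b=a$ and zero otherwise. So this module is nonzero on a spinor member only if $P_a$ occurs in its tail. In particular the module has finite total dimension, and it is filtered by simple modules.

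Given a spinor member $H(x,y,z,w)$, take $a=(z,w,x-l,y-l)$ with $l\gg0$. Then $P_a$ is not a member. It occurs only in the tails of members with the same $z,w$ and with $\tilde s\geq s$, and it occurs once if $\tilde s=s$. By descending induction on $s$, the simple modules at spinor members are perfect. For a Schur member $P_a$ the claim then follows by considering $O_a$.
\end{proof}

\begin{proposition}\label{prop:full}
The collection of Corollary~\ref{cor:lefschetz} is full.
\end{proposition}

\begin{proof}
Let $E$ be a member and $T=T_E$. The last term of $T$ is $E$, with multiplicity one. The objects $P_\rho(-t)$ are members, and they restrict to $\CO(-t)$. By Proposition~\ref{prop:vanishing}(1), for $t\gg0$
\[
H^\bullet(X,T|_X(t))=\RHom(P_\rho(-t),T)=0 .
\]
Hence $T|_X=0$.

Let $E'$ be the first term of $T$, with multiplicity space $B$. Consider the triangle $T^+\to T\to T^-$, where $T^+$ is formed by the terms that are at least $E'(r)$. Proposition~\ref{prop:vanishing} and Serre duality give
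\begin{align*}
\RHom_X(E'(r),T^+)&=\RHom(E'(r),T^+)=\RHom(E'(r),T),\\
\RHom_X(E'(r),T^-)&=B[-\dim X].
\end{align*}
Since $T|_X=0$, these two spaces agree up to a shift. So $E'(r)=E$, and $B$ is one-dimensional.

Thus $T|_X=0$ is a relation among the members from $E(-r)$ to $E$ in which both ends occur once. On $X$, each end is therefore generated by the other members of this interval. By induction in both directions, $\langle\CA,\ldots,\CA(r-1)\rangle$ contains the restrictions of all members. In particular it contains $\CO(t)$ for all $t$. It is admissible and its orthogonal is zero, so it equals $D^b(X)$.
\end{proof}

\subsection{The case of $\IGr(4,9)$}
Let $n=4$. Up to twists, the spinor members are
\[
H(4,-2,1,0),\qquad H(4,-1,2,0),\qquad H(3,-2,1,0).
\]
Twist them by $1$, $1$ and $2$ respectively, shift by $[1]$, and restrict to $X$. This defines $\CS_1,\CS_2,\CS_3$, and the order by level is the one given in the Introduction. The next statement completes the proof of the Theorem.

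\begin{proposition}
The objects $\CS_i$ are vector bundles, equivariant for the group of automorphisms of $(V,\omega)$. The collection $\langle\CA,\ldots,\CA(5)\rangle$ is strong.
\end{proposition}

\begin{proof}
For $b$ as in~\eqref{eq:gensH} we have $m_1(b)=x+y-z-w+e-2\epsilon$, where $\epsilon=1$ if the edge $34$ is used and $\epsilon=0$ otherwise. For our three objects $x+y-z-w$ equals $1,1,0$. So $-3\leq m_1(b)\leq1$. Now $\inv(b)\leq1$ implies $m_1(b)\geq2$, $\inv(b)=3$ implies $m_1(b)\leq-2$, and $\inv(b)=4$ implies $m_1(b)\leq-4$. Hence $\inv(b)\in\{2,3\}$, and the generators lie in degrees $1,\ldots,8$.

Degree $8$ requires $e=0$, $i=5$ and $\inv(b)=3$, which is possible only for the third object. There $b$ is $(5,0,4,3)$, which has two inversions, or $(4,1,4,3)$ or $(3,2,4,3)$, which have repeated entries. So degree $8$ does not occur.

After the shift by $[1]$, the generators lie in degrees $0,\ldots,6$, as they do for Schur objects. Thus $\iota_*\CS_i$ is a complex of vector bundles in degrees $-6,\ldots,0$ with support of codimension $6$. By the acyclicity lemma it is a Cohen--Macaulay sheaf, so $\CS_i$ is locally free. An exceptional bundle is rigid, and so it is invariant under a connected group. The lifts of the action form a central extension by $\mathbb G_m$. It splits, because the automorphism group of $(V,\omega)$ has trivial Picard group.

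By Proposition~\ref{prop:vanishing}(1), it remains to show that $\RHom$ between shifted members has no cohomology in positive degrees. The generators of $E^\vee\otimes\tilde E$ have degree at most $6$, and $H^6_{p=0}(A)[-6]$ lies in degrees at most $-6$. So the local part lies in degrees at most $0$.

Consider the open part~\eqref{eq:open}, computed as in Lemma~\ref{lm:N}. If $M$ has highest $\SL(K)$-weight $q$, an invariant class involves $S^iK\subset\fm^j$ with $i\leq\tilde\jmath+q$. It has polynomial degree $i-j$ in $\phi|_K$. So its cohomological degree is at most
\[
(i-j)-(\tilde x+\tilde y-x-y)\leq q-2(\tilde z-z).
\]
Since $q\leq2$, this is positive only if $\tilde z=z$ and $\tilde w>w$. In that case $g=2$, $j=0$, $\tilde w=w+1$ and $q=1$. The only class of positive degree has degree $1$, and it corresponds to $S^{\tilde\jmath}K\subset S^{\tilde\jmath+1}K\otimes K^*$.

The cohomology of $C^\vee\otimes C$ is the ring of functions on the locus $\phi(K)\subset\ker\omega$, with its natural action of $\fn$. This ring contains $\Sym U=\kk[\Hom(U,\ker\omega)]$. So the differential of the standard complex of $\fn$ includes the map
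\[
S^{\tilde\jmath}K\otimes U/K\longrightarrow S^{\tilde\jmath+1}K\otimes K^*\otimes U/K
\]
given by multiplication by the identity of $K$. This map is injective, so the class in question is a coboundary.
\end{proof}

For general $k$, the rank of $K_0(\IGr(k,2n+1))$ divided by the index $2n+2-k$ equals $2^k\binom{n+1}k/(2n+2)$. The numerator counts the $k$-element sets of vertices of a regular $(2n+2)$-gon that contain no two opposite vertices. The rotations act freely on these sets exactly when $\gcd(k,n+1)$ is a power of two. This suggests the following extension of Fonarev's conjecture. The Theorem is its case $k=4$.

\begin{conjecture}
If $\gcd(k,n+1)$ is a power of two, possibly $1$, then $\IGr(k,2n+1)$ has a full rectangular Lefschetz exceptional collection with $2n+2-k$ blocks.
\end{conjecture}

\end{document}
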